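\documentclass[oneside,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[all]{xy}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\lxr}{\longrightarrow}
\newcommand{\A}{\mathscr A}
\newcommand{\B}{\mathscr B}
\newcommand{\C}{\mathscr C}
\newcommand{\Rec}{\mathsf R}
\newcommand{\Mod}[1]{\mathsf{Mod}\text{-}#1}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\End}{\mathsf{End}}
\DeclareMathOperator{\Ker}{\mathsf{Ker}}
\DeclareMathOperator{\iden}{Id}

\begin{document}

\title{Recollements of Module Categories via Kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Psaroudakis and Vit\'oria that,
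up to equivalence, a recollement by module categories comes from an
idempotent element, and that over a semiprimary ring every recollement
does. Both assertions are proved by writing down an idempotent that
annihilates the same modules as the quotient functor. The proof uses no
torsion theory, Gabriel quotients, ring epimorphisms or idempotent ideals.
\end{abstract}
\maketitle

\section{Introduction}

A recollement presents an abelian category as glued from a subcategory
and a quotient by means of six functors. The notion goes back to the work
of Beilinson, Bernstein and Deligne on perverse sheaves (\cite{BBD}), and
its formal properties are collected in \cite{FP}. In ring theory, the basic
example glues the category $\Mod{A}$ of right modules over a unitary
ring $A$ from $\Mod{A/AeA}$ and $\Mod{eAe}$, where $e$ is an idempotent
of $A$. Psaroudakis and Vit\'oria settled a question of Kuhn by showing
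that, among module categories, there are essentially no other examples
(\cite[Theorem 5.3, Corollary 5.5]{PV}). Our purpose is to give a simpler
proof of their result.

\medskip
\noindent\textbf{Theorem} [Theorems \ref{general} and \ref{semiprimary}]
\textit{Let $A$ be a ring and $\Rec$ a recollement of $\Mod{A}$.
\begin{enumerate}
\item[(i)] $\Rec$ is equivalent to a recollement whose three terms are
module categories if and only if it is equivalent to the recollement
induced by an idempotent of some ring Morita equivalent to $A$.
\item[(ii)] If $A$ is semiprimary, then $\Rec$ is equivalent to the
recollement induced by an idempotent of $A$ itself.
\end{enumerate}}
\medskip

The proof in \cite{PV} begins by attaching an idempotent ideal $I$ to
$\Rec$, using \textsf{TTF}-triples, Gabriel quotients, the classification
of bireflective subcategories by ring epimorphisms, and a computation of
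$\mathsf{Tor}_1$. For (i), the right-hand ring is then identified with a
corner of a matrix ring over $A$. For (ii), one quotes the result of Dlab
and Ringel that $I$ is generated by an idempotent
(\cite[Statement 6]{DR}). The ideal $I$ can also be obtained from Jans'
correspondence (\cite{Jans}). Idempotent ideals likewise underlie the
generalisation of (i) to preadditive categories by Parra, Saor\'in and
Virili (\cite{PSV}), and Krause's treatment of the analogue of (ii) for
finitely generated modules over an artinian ring (\cite[Section 2]{Kr}).
Wiggins builds on \cite{PV} to extend (ii) to stratifications (\cite{Wi}).

We never construct $I$. The only information we extract from $\Rec$ is
which modules its quotient functor $j^*$ annihilates. The triangle
identities show that this determines $\Rec$ (Lemma \ref{kernel}), so it is
enough to find an idempotent $n\times n$ matrix $e$ over $A$ such that
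\[
j^*(M)=0\quad\Longleftrightarrow\quad M^ne=0.
\]
In (i), this is a statement about abelian groups, so there is no ring to
identify and no compatibility with scalars to verify. The larger saving is
in (ii). There we take $n=1$, and the condition need only be arranged for
simple modules $M$, which is done by lifting one idempotent modulo the
radical. This replaces both the classification by idempotent ideals and
the result of Dlab and Ringel. We use only basic facts on adjoint functors
and semisimple modules, and the equivalence between modules over $A$ and
over a matrix ring over $A$.

The ingredients have precedents, and our contribution is the shorter route
through them. The statement of Lemma \ref{kernel} is known. It follows from
Gabriel's theory of quotient categories (\cite[Chapter III]{Ga}; see also
\cite[Theorem 4.3]{PV}), and we prove it by a standard argument with
counits. The projective module $P$ and the matrix $e$ in our proof of (i)
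are those of \cite[Theorem 5.3]{PV}. Testing a torsion class on simple
modules is a classical idea for perfect rings (\cite{AA}, \cite{Dl}), and
the formula by which we lift an idempotent is classical as well. None of
these works is needed to follow the proofs.

Section 2 fixes the terminology. Section 3 contains the criterion for two
recollements to be equivalent, and Section 4 deduces both parts of the
theorem.

\section{Preliminaries}

Rings are unitary, modules are right modules and functors are additive.
The kernel $\Ker F$ of a functor $F$ is the class of objects $M$ with
$F(M)=0$.

\subsection{Recollements}
The following two definitions agree with those of \cite{PV}.

\begin{defn}
A \textbf{recollement} $\Rec(\B,\A,\C)$ of $\A$ consists of abelian
categories and functors
\[
\xymatrix@C=0.5cm{
\B \ar[rrr]^{i_*} &&& \A \ar[rrr]^{j^*}
\ar@/_1.5pc/[lll]_{i^*} \ar@/^1.5pc/[lll]_{i^!} &&& \C
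\ar@/_1.5pc/[lll]_{j_!} \ar@/^1.5pc/[lll]_{j_*}}
\]
with adjunctions $i^*\dashv i_*\dashv i^!$ and $j_!\dashv j^*\dashv j_*$,
such that $i_*$, $j_!$ and $j_*$ are fully faithful and $\Ker j^*$ is the
essential image of $i_*$.
\end{defn}

\begin{defn}
Recollements $\Rec(\B,\A,\C)$ and $\Rec(\B',\A',\C')$, with quotient
functors $j^*$ and $j'^*$, are called \textbf{equivalent} when
$\Theta j^*\cong j'^*\Phi$ for some equivalences of categories
$\Phi\colon\A\lxr\A'$ and $\Theta\colon\C\lxr\C'$.
\end{defn}

We need two facts on adjoint functors (\cite[V.5, IV.3]{ML}).
\begin{enumerate}
\item[(A1)] Left adjoints preserve colimits and right adjoints preserve
limits. In particular, $j^*$ is exact and preserves coproducts.
\item[(A2)] If $F$ has a fully faithful left adjoint $L$, then the unit
$\eta\colon\iden\lxr FL$ is invertible. If
$\varepsilon\colon LF\lxr\iden$ is the counit, the triangle identity
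$F\varepsilon\circ\eta F=\iden_F$ then shows that $F\varepsilon$ is
invertible.
\end{enumerate}

\subsection{Idempotents and matrix rings}

\begin{exam}\label{example}
Let $e$ be an idempotent of a ring $S$, and consider the functor
\[
\Mod{S}\lxr\Mod{eSe},\qquad
N\longmapsto Ne\cong\Hom_S(eS,N)\cong N\otimes_SSe.
\]
It has the left adjoint $-\otimes_{eSe}eS$ and the right adjoint
$\Hom_{eSe}(Se,-)$. These are fully faithful, because the unit of the
first adjunction and the counit of the second are the canonical
isomorphisms $X\cong X\otimes_{eSe}eSe$ and $\Hom_{eSe}(eSe,X)\cong X$.
Its kernel is $\Mod{S/SeS}$, whose inclusion in $\Mod{S}$ has the adjoints
$-\otimes_SS/SeS$ and $\Hom_S(S/SeS,-)$. We call
$\Rec(\Mod{S/SeS},\Mod{S},\Mod{eSe})$ the recollement
\textbf{induced by $e$}.
\end{exam}

For $n\geq1$, let $S=\End_A(A^n)$ be the ring of $n\times n$ matrices over
$A$. It acts on $\Hom_A(A^n,M)=M^n$ by precomposition, and
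\begin{equation}\label{morita}
\Hom_A(A^n,-)\colon\Mod{A}\lxr\Mod{S}
\end{equation}
is an equivalence of categories (\cite[Theorem 17.20]{Lam}). Thus $S$ is
Morita equivalent to $A$.

\section{Equivalences of recollements}

\begin{lem}\label{kernel}
Let $\Rec(\B,\A,\C)$ and $\Rec(\B',\A',\C')$ be recollements. If there is
an equivalence $\Phi\colon\A\lxr\A'$ with $\Ker j^*=\Ker(j'^*\Phi)$, then
the recollements are equivalent.
\end{lem}

\begin{proof}
The functors $F=j^*$ and $F'=j'^*\Phi$ are exact and have fully faithful
left adjoints, namely $L=j_!$ and $L'=\Phi^{-1}j'_!$. By (A2), $F$ inverts
the counit $\varepsilon_M\colon LF(M)\lxr M$ for every $M$. An exact
functor inverts a morphism precisely when it annihilates its kernel and
cokernel. Since $\Ker F=\Ker F'$, the functor $F'$ also inverts
$\varepsilon_M$. Hence $F'LF\cong F'$ and, by symmetry, $FL'F'\cong F$.
For $\Theta=F'L$ and $\Theta'=FL'$ we obtain
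\[
\Theta F\cong F',\qquad
\Theta'\Theta=(FL'F')L\cong FL\cong\iden_{\C},\qquad
\Theta\Theta'=(F'LF)L'\cong F'L'\cong\iden_{\C'}.
\]
So $\Theta$ is an equivalence and $\Theta j^*\cong j'^*\Phi$.
\end{proof}

\section{Recollements of module categories and idempotents}

We fix a ring $A$ and a recollement $\Rec=\Rec(\B,\Mod{A},\C)$.

\begin{thm}\label{general}
The recollement $\Rec$ is equivalent to one whose three terms are module
categories if and only if it is equivalent to the recollement induced by
an idempotent of some ring $S$ Morita equivalent to $A$.
\end{thm}

\begin{proof}
The three terms in Example \ref{example} are module categories, which
gives the ``if'' part. For the converse, the hypothesis provides a ring
$C$ and an equivalence $E\colon\C\lxr\Mod{C}$. Put $P=j_!E^{-1}(C)$. By
adjunction there are isomorphisms of abelian groups, natural in $M$,
\begin{equation}\label{represent}
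\Hom_A(P,M)\cong\Hom_C(C,Ej^*(M))\cong Ej^*(M).
\end{equation}
By (A1), it follows that $\Hom_A(P,-)$ is exact and preserves direct sums.
By the first property, $\iden_P$ factors through a free module mapping
onto $P$. By the second, it factors through a finite direct sum of copies
of $A$. So there are $n\geq1$ and maps $h\colon P\lxr A^n$ and
$p\colon A^n\lxr P$ with $ph=\iden_P$.

Then $e=hp$ is an idempotent of $S=\End_A(A^n)$. Let $\Phi$ be the
equivalence \eqref{morita}. The maps $f\mapsto fh$ and $g\mapsto gp$ are
mutually inverse bijections between $\Phi(M)e$ and $\Hom_A(P,M)$. By
\eqref{represent}, we have $\Phi(M)e=0$ if and only if $j^*(M)=0$.
Lemma \ref{kernel} now shows that $\Rec$ is equivalent to the recollement
induced by $e$.
\end{proof}

Let $J$ be the Jacobson radical of $A$. The ring $A$ is
\textbf{semiprimary} when $A/J$ is semisimple and $J^m=0$ for some
$m\geq1$.

\begin{thm}\label{semiprimary}
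If $A$ is semiprimary, then $\Rec$ is equivalent to the recollement
induced by an idempotent of $A$.
\end{thm}

\begin{proof}
Write $A/J$ as a direct sum of simple right ideals. Every simple
$A$-module is isomorphic to one of them. The sum of those not annihilated
by $j^*$ is a direct summand of $A/J$, so it equals $u(A/J)$ for an
idempotent $u$ of $A/J$. For a simple module $T$ we have
$Tu\cong\Hom_A(u(A/J),T)$, so Schur's lemma gives
\begin{equation}\label{simples}
Tu=0\quad\Longleftrightarrow\quad j^*(T)=0.
\end{equation}

Choose a preimage $a\in A$ of $u$ and put $e=(1-(1-a)^m)^m$, which is
again a preimage of $u$. As polynomials in $a$, the element $e$ is
divisible by $a^m$ and $1-e$ is divisible by $(1-a)^m$. Hence $e(1-e)$ is
a multiple of $(a-a^2)^m\in J^m=0$, and $e$ is idempotent.

Every module $M$ has the finite filtration
$M\supseteq MJ\supseteq\dots\supseteq MJ^m=0$, whose factors are direct
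sums of simple modules. The functors $j^*$ and $M\mapsto Me$ are exact and
preserve direct sums. Therefore each of them annihilates $M$ if and only
if it annihilates all the simple modules occurring in these factors. By
\eqref{simples}, the two functors have the same kernel, and
Lemma \ref{kernel} applies with $\Phi=\iden_{\Mod{A}}$.
\end{proof}

This completes the proof of the theorem stated in the introduction. We
close by noting that the last argument adapts to perfect rings, whose
idempotent ideals were studied by Michler (\cite{Mi}).

\begin{rem}
Theorem \ref{semiprimary} also holds when $A$ is left or right perfect.
By Bass' theorem (\cite[Theorem 28.4]{AF}), $A/J$ is then semisimple, $J$
is nil, and every non-zero right module has a simple submodule (if $A$ is
left perfect) or a simple quotient (if $A$ is right perfect). We construct
$e$ as before, choosing $m$ with $(a-a^2)^m=0$. In place of the
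filtration, it suffices to show that in any recollement of $\Mod{A}$, a
module $M$ with $j^*(M)\neq0$ has a simple subquotient $T$ with
$j^*(T)\neq0$.

The unit $M\lxr j_*j^*(M)$ and the counit $j_!j^*(M)\lxr M$ are non-zero,
as both correspond to the identity of $j^*(M)$. Let $T$ be a simple
submodule of the image of the unit, or a simple quotient of the image of
the counit. By adjunction, $\Hom_{\C}(j^*(T),j^*(M))\neq0$ in the first
case and $\Hom_{\C}(j^*(M),j^*(T))\neq0$ in the second. In both cases
$j^*(T)\neq0$.
\end{rem}

\end{document}
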